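\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\def\eps{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\EE{\mathbb E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Vanishing gaps, universal expansions and Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q>1$ be a non-Pisot number with integer part $k$ and fractional part $\kappa$. We ask for the least $m$ such that every interior point has a universal expansion in base $q$ with digits $0,\ldots,m$. The answer is $2k$ if $1-\kappa\le 1/(q+1)$. We prove that it is $2k-1$ if $1-\kappa\ge 400/q$. If $\kappa\le 1/2-400/q$, we prove moreover that $2k-1$ is the least $m$ for which the gaps between the values at $q$ of the polynomials with coefficients $0,\ldots,m$ tend to zero. No arithmetic condition is imposed on $q$ except that it is not a Pisot number.
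\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For a real number $q>1$ and a positive integer $m$ put
\begin{equation*}
X^m(q):=\set{\sum_{i=0}^n s_iq^i\ :\ s_i\in\set{0,1,\ldots,m},\ n=0,1,\ldots}.
\end{equation*}
Let $\ell^m(q)$ and $L^m(q)$ be the lower and upper limits of the gaps between consecutive elements of this discrete set. The problem of deciding when they vanish goes back to Erd\H os, Jo\'o and Komornik \cite{EJK90,EJK98,EK}.

For $\ell^m(q)$ the answer is known. Akiyama and Komornik \cite{AK} determined when $X^m(q)-X^m(q)$ has an accumulation point, and Feng \cite{F} used their theorem to prove that
\begin{equation}\label{11}
\ell^m(q)=0\iff q<m+1\text{ and $q$ is not a Pisot number.}
\end{equation}
Less is known about $L^m(q)$. By \cite{AK} we have $L^{3m}(q)=0$ for non-Pisot $q<m+1$. By \cite{F} we have $L^m(q)=0$ if $q<\sqrt{m+1}$ and $q^2$ is not a Pisot number. Komornik conjectured that $L^1(q)=0$ for all non-Pisot $q$ below the golden ratio; see \cite{F}.

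A closely related question concerns expansions $x=\sum_{i\ge1}c_iq^{-i}$ with digits $c_i\in\set{0,\ldots,m}$. Such an expansion is \emph{universal} if each finite word over this alphabet occurs in it. Consider the property
\begin{itemize}
\item[$(U_m)$] every $x\in(0,m/(q-1))$ has a universal expansion.
\end{itemize}
Erd\H os and Komornik \cite{EK} constructed universal expansions from the vanishing of the gaps. Sidorov \cite{S} proved for $m=1$ and $q<2$ that almost every $x$ has one. He also suggested that below the golden ratio $(U_1)$ might fail only for Pisot numbers.

For general $m$ the natural threshold is Baker's generalized golden ratio \cite{B},
\begin{equation*}
G(2k)=k+1,\qquad G(2k-1)=\frac{k+\sqrt{k^2+4k}}2 .
\end{equation*}
The following proposition is a simple combination of results and arguments from \cite{AK,B,EK,F}. We record it in order to locate the open part of the problem.

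\begin{proposition}\label{p11}\mbox{}
\begin{itemize}
\item[(i)] If $q$ is a Pisot number or $q\ge G(m)$, then $L^m(q)>0$ and $(U_m)$ fails.
\item[(ii)] If $m$ is even and $q<G(m)$ is not a Pisot number, then $L^m(q)=0$ and $(U_m)$ holds.
\end{itemize}
\end{proposition}

Write $q=k+\kappa$ with an integer $k$ and $0<\kappa<1$. If $q$ is not a Pisot number, then both properties hold for $m\ge 2k$ and fail for $m\le 2k-2$. There remains the critical value $m=2k-1$, for which the necessary condition $q<G(m)$ reads
\begin{equation}\label{12}
1-\kappa>\frac1{q+1}.
\end{equation}
Part (ii) rests on the identity $X^{2k}(q)=X^k(q)+X^k(q)$: one summand supplies small differences, and the other, having bounded gaps, carries them everywhere. For $m=2k-1$ this fails, because $X^{k-1}(q)$ has neither small differences nor bounded gaps.

Our first theorem shows that \eqref{12} is sufficient for $(U_{2k-1})$ up to a constant factor.

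\begin{theorem}\label{t12}
Let $m=2k-1$ and $1-\kappa\ge 400/q$. The following are equivalent:
\begin{itemize}
\item[(a)] $q$ is not a Pisot number;
\item[(b)] for all $\lambda,\eps>0$ there is an $n\ge0$ such that $\lambda q^n-X^m(q)$ meets every subinterval of $[-1/\eps,1/\eps]$ of length $\eps$;
\item[(c)] every $x\in(0,m/(q-1))$ has a universal expansion.
\end{itemize}
\end{theorem}

In asymptotically one half of this range we can control all gaps.

\begin{theorem}\label{t13}
Let $m=2k-1$ and $\kappa\le 1/2-400/q$. Then $L^m(q)=0$ if and only if $q$ is not a Pisot number.
\end{theorem}

Consequently, for every $m$ the Pisot numbers are the only bases $q\le G(m)-800/m$ in which $(U_m)$ fails, and the only bases $q\le m/2+1-800/m$ with $L^m(q)>0$.

These results fall short of a complete solution. They are empty for $q\le400$ (we have not optimized the constant), so they do not decide the questions of Komornik and Sidorov for $m=1$. For $\kappa>1/2-400/q$ we do not prove that $L^{2k-1}(q)=0$.

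The main difficulty comes from algebraic integers with a conjugate $p$ on, or barely outside, the unit circle. We have to find two expansions of a given point that behave differently when $q$ is replaced by $p$. In \cite{EK,AK} this is done for the point $0$ and the digits $-k,\ldots,k$, by matching the sign of the $i$th digit with that of $\Re(wp^{-i})$ for one suitable direction $w$. With one digit fewer, the signs can no longer be prescribed. We therefore accept a loss in some directions and prove that there is a gain on average over $w$ (Lemma \ref{l51}).

Two further steps use ideas from the theory of self-similar measures. Section \ref{s4} is an elementary analogue, for sets, of Hochman's growth argument \cite{H}. Our treatment of transcendental bases follows the strategy of Breuillard--Varj\'u \cite{BV} and Varj\'u \cite{V}. No results of these three papers are needed.

Section \ref{s2} contains the proof of Proposition \ref{p11}. In Section \ref{s3} we reduce both theorems to one density statement, which is established in Sections \ref{s4} and \ref{s5}. Section \ref{s6} collects the remaining questions.

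\section{Proof of Proposition \ref{p11}}\label{s2}

The \emph{value} of a word $s_{n-1}\ldots s_0$ is $\sum s_iq^i$. Our first lemma is a variant of the method of accumulating small differences used in \cite{EJK98,EK,AK}.

\begin{lemma}\label{l21}
Let $\mathcal W$ be a set of words over $\set{-m,\ldots,m}$ which contains the word $0$ and is closed under concatenation. Assume that it has words of arbitrarily small positive value, and that each $s_{n-1}\ldots s_0\in\mathcal W$ satisfies
\begin{equation}\label{21}
\sum_{i<r}\abs{s_i}q^i\le\Bigl(\frac m{q-1}-1\Bigr)q^r,\qquad r=0,\ldots,n.
\end{equation}
Then $L^m(q)=0$.
\end{lemma}

\begin{proof}
Put $\Delta=m/(q-1)$ and fix $\eta>0$. A word of very small positive value can be shifted far to the left so that its value falls in $(\eta/q,\eta]$. Hence some word $(s_i)\in\mathcal W$ consists of zeros and of $J\ge q\Delta/\eta$ disjoint blocks whose contributions $d_1,\ldots,d_J$ to the value lie in $(\eta/q,\eta]$. We extend it by zeros on the left, so that \eqref{21} holds for all $r$.

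Let $B$ be the set of finite sums $\sum b_iq^i$ with integers $0\le b_i\le m-\abs{s_i}$. By \eqref{21},
\begin{equation*}
\sum_{i<r}(m-\abs{s_i})q^i\ge q^r-\Delta\quad\text{for all }r.
\end{equation*}
Induction on the number of digits shows that the gaps of the unbounded set $B$ are at most $\Delta$. With $b=\sum\max(0,-s_i)q^i$ we have
\begin{equation*}
b+B+\set{0,\ d_1,\ d_1+d_2,\ \ldots,\ d_1+\cdots+d_J}\subset X^m(q).
\end{equation*}
Since $d_1+\cdots+d_J\ge\Delta$, all gaps of the left side are at most $\eta$.
\end{proof}

The next argument is essentially that of \cite{EK}. The \emph{remainders} of an expansion of $x$ are the numbers $q^nx-\sum_{i\le n}c_iq^{n-i}$.

\begin{lemma}\label{l22}
If $q<m+1$ is not an integer, then property {\rm(b)} of Theorem \ref{t12} implies $(U_m)$. In particular, so does the equality $L^m(q)=0$.
\end{lemma}

\begin{proof}
Let $0<x<1$ and let $b_1\ldots b_r$ be any word. By (b) there are $n$ and $\xi\in X^m(q)$ with $xq^n-\xi\in\sum b_iq^{-i}+(0,q^{-r})$. As $\xi<q^n$, we may start an expansion of $x$ with the $n$ digits of $\xi$, followed by $b_1\ldots b_r$. The remainder lies in $(0,1)$ again, so we can insert all words one after another.

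If $1\le x<m/(q-1)$, we first use repeatedly the largest digit that leaves a positive remainder. The digit $m$ multiplies the distance from $m/(q-1)$ by $q$, so we eventually reach $(0,1]$. The remainder $1$ is followed by $q-\lfloor q\rfloor\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p11}]
(i) Let $q\le G(m)$ be a Pisot number; this includes $q=G(m)$. The positive elements of $X^m(q)-X^m(q)$ are bounded away from zero \cite{G}, so $L^m(q)>0$. The remainders of $x=1$ belong to this difference set, whereas a universal expansion has arbitrarily small positive remainders. Hence $(U_m)$ fails.

For $q>G(m)$ we use the periodic points of \cite{B}. Put $c=m/(2q-2)$, and let $j=0$ if $m$ is even and $j=1/(2q+2)$ if $m$ is odd. Suitable digits take the remainder $c-j$ to $c+j$ and back. The inequality $q>G(m)$ is equivalent to $c+j<1$, so no other integer translate of $c\pm j$ lies in $[0,2c]$. Thus $x=c-j\in(0,1)$ has only one expansion, and it is periodic. For the same reason $[xq^n-2c,xq^n]$ contains exactly one point of $X^m(q)$ for each $n$. Hence $L^m(q)\ge c$.

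(ii) Let $m=2k$, and let $\mathcal W$ consist of all words over $\set{-k,\ldots,k}$. It has arbitrarily small positive values by \eqref{11}, and \eqref{21} holds because $k/(q-1)>1$. We conclude by Lemmas \ref{l21} and \ref{l22}.
\end{proof}

\section{Proof of Theorems \ref{t12} and \ref{t13}}\label{s3}

From now on $q=k+\kappa$ and $m=2k-1$. We work in two settings at the same time.
\begin{itemize}
\item[(A)] Here $\nu=1/2$ and $\kappa\le 1-400/q$. A word is \emph{admissible} if its letters belong to $\frac12+\ZZ$ and have modulus at most $k-\frac12$.
\item[(B)] Here $\nu=1$ and $\kappa\le 1/2-400/q$. A word is \emph{admissible} if its letters are integers of modulus at most $k$, and each letter $\pm k$ is immediately followed by a letter of modulus at most $k/2-1$.
\end{itemize}
In both settings $q>400$, and concatenations of admissible words are admissible. The letters of $\nu+\ZZ$ of modulus at most $k-\nu$ may be used without restriction; we call them \emph{free}.

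A word $a_1\ldots a_n$ and a point $x_0=x$ determine the remainders $x_t=qx_{t-1}-a_t$. Let $R_n(x)$ be the set of last remainders $x_n$ over all admissible words of length $n$. Then
\begin{equation}\label{31}
R_i(y)\subset R_{n+i}(x)\quad\text{for }y\in R_n(x),\qquad R_i(y+d)=R_i(y)+q^id.
\end{equation}
We also put
\begin{equation*}
\beta:=\nu+\kappa+\frac1q<\frac32,\qquad V:=\Bigl[-1+\frac\beta q,\ 1-\frac\beta q\Bigr].
\end{equation*}

\begin{proposition}\label{p31}
Assume {\rm(A)} or {\rm(B)}, and let $q$ be a non-Pisot number. For all $x\in V$ and $\eps>0$ there are arbitrarily large $n$ such that $R_n(x)$ meets every subinterval of $[-1/\eps,1/\eps]$ of length $\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t12}]
Lemma \ref{l22} gives (b)$\Rightarrow$(c), and Proposition \ref{p11} (i) gives (c)$\Rightarrow$(a).

For (a)$\Rightarrow$(b) we use setting (A), whose letters are the digits $0,\ldots,m$ diminished by $m/2$. With $c=m/(2q-2)$ we thus have
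\begin{equation*}
R_n(x)+c\subset (x+c)q^n-X^m(q).
\end{equation*}
The left endpoint of $V+c$ equals $q^{-1}\bigl(1+\frac1q-\frac{\kappa-1/2}{q-1}\bigr)<3/(2q)$, and its right endpoint exceeds $3/2$. Given $\lambda>0$, there is therefore an integer $r$ with $x:=\lambda q^r-c\in V$. Proposition \ref{p31} for this $x$ yields (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t13}]
By Proposition \ref{p11} (i) we may assume that $q$ is not a Pisot number. We apply Lemma \ref{l21} to the admissible words of setting (B). They have arbitrarily small positive values, by Proposition \ref{p31} with $x=0$.

We check \eqref{21} by induction on $r$. Put
\begin{equation*}
\tau=\frac m{q-1}-1=\frac{k-\kappa}{q-1}.
\end{equation*}
If $\abs{s_{r-1}}\le k-1$, we use the case $r-1$ and the inequality $k-1+\tau\le q\tau$. If $\abs{s_{r-1}}=k$, then $r\ge2$ and $\abs{s_{r-2}}\le k/2-1$. We then use the case $r-2$ and the inequality
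\begin{equation*}
(q^2-1)\tau-kq=k-\kappa(q+1)\ge k/2-1.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Proposition \ref{p31}}\label{s4}

Let $n$ and $D$ be positive integers. We say that the triple $(n,D,N)$ is \emph{attained} if, for every $x\in V$, the set $R_n(x)\cap V$ contains at least $N$ points at mutual distances at least $q^{-D}$. The arithmetic of $q$ enters only through the following result, proved in Section \ref{s5}.

\begin{proposition}\label{p41}
Assume {\rm(A)} or {\rm(B)}, and let $q$ be a non-Pisot number. There are attained triples $(n_j,D_j,N_j)$ such that
\begin{equation}\label{41}
N_j\to\infty,\qquad \sum_j\frac{\log N_j}{D_j}=\infty,\qquad \sum_j\frac{n_j+D_j}{D_{j+1}}<\infty.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p31}]
Fix $0<\eta<1$. We measure the part of the line not covered by the $\eta$-neighbourhood of a set $F$ by
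\begin{equation*}
W(F):=\int_{\dist(t,F)>\eta}e^{-\abs t}\,dt\in[0,2].
\end{equation*}
Since $\eta$ is arbitrary, it suffices to show that $\liminf_n W(R_n(x))=0$. Suppose instead that $W(R_n(x))\ge\omega>0$ for all $n\ge n_0$, and put
\begin{equation*}
K:=V\cap\bigcup_{n\ge n_0}R_n(x).
\end{equation*}
From each point of $V$ some free letter leads into $[-1/2,1/2]\subset V$. Hence $K\ne\emptyset$, and by \eqref{31}
\begin{equation*}
W(R_i(y))\ge\omega\quad\text{and}\quad\emptyset\ne R_i(y)\cap V\subset K\qquad(y\in K,\ i\ge0).
\end{equation*}
The constants below depend only on $q$, $\eta$ and $\omega$.
\medskip

\emph{Step 1. There are $i_0$ and $\omega'>0$ such that, if $y\in K$, $i\ge i_0$ and $\eta/q<q^i\abs{y'-y}\le\eta$, then}
\begin{equation}\label{42}
W(R_i(y)\cup R_i(y'))\le W(R_i(y))-\omega'.
\end{equation}

Choose $T$ with $2e^{-T}\le\omega/2$. There are at least $q$ free letters, and they are consecutive. So the words formed by them give a subset of $R_i(y)$ with gaps at most $1$. Its extreme points are $q^iy\pm\frac{k-\nu}{q-1}(q^i-1)$. Since $\frac{k-\nu}{q-1}>1-\frac\beta q$, they lie on opposite sides of $[-T,T]$ for all $y\in V$ as soon as $i\ge i_0$.

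Each uncovered interval of $R_i(y)$ that meets $[-T,T]$ thus has the form $(f+\eta,f'-\eta)$ with $f,f'\in R_i(y)$ and $f'-f\le1$. Now $R_i(y')$ is a translate of $R_i(y)$ by a distance in $(\eta/q,\eta]$, so its neighbourhood covers at least the proportion $\eta/q$ of this interval. The weight varies on the interval by a factor at most $e$. Hence \eqref{42} holds with $\omega'=\omega\eta/(2eq)$.
\medskip

\emph{Step 2. Let $N$ be large, and let $E\subset V$ have at least $N$ points, at mutual distances at least $q^{-D}$. Then there is a point $y\in E$ with the following property: for at least $c_1\log N$ integers $i\in[i_0,D)$, some $y'\in E$ satisfies $\eta/q<q^i\abs{y'-y}\le\eta$.}

Choose $E_0\subset E$ of diameter at most $\eta q^{-i_0}$, containing a fixed positive proportion of $E$. Fix an integer $Q>2q$. As long as $E_l$ has diameter $\delta_l>0$, choose $E_{l+1}\subset E_l$ of diameter at most $\delta_l/Q$ with $\abs{E_{l+1}}\ge\abs{E_l}/Q$. We arrive at a single point $y$ after at least $\log\abs{E_0}/\log Q$ steps.

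Each earlier set $E_l$ contains a point whose distance from $y$ lies in $[\delta_l/2,\delta_l]$. These distances belong to $[q^{-D},\eta q^{-i_0}]$ and decrease by a factor greater than $q$ at each step. They therefore give different integers $i\in[i_0,D)$.
\medskip

\emph{Step 3.} Put
\begin{equation*}
\gamma(D):=\sup_{y\in K}\frac1D\sum_{i=0}^{D-1}W(R_i(y))\in[0,2].
\end{equation*}
Let $(n,D,N)$ be attained with $N$ large, and let $x'\in K$ and $t\ge n$. Starting from a point of $R_{t-n}(x')\cap V$, we find a set $E\subset R_t(x')\cap V\subset K$ as in Step 2. For the corresponding point $y$, \eqref{31} and \eqref{42} give
\begin{equation*}
\sum_{i=0}^{D-1}W(R_{t+i}(x'))\le\sum_{i=0}^{D-1}W(R_i(y))-c_2\log N\le D\gamma(D)-c_2\log N,
\end{equation*}
where $c_2=c_1\omega'$. Given $D'>n$, we split $[0,D')$ into the first $n$ indices, blocks of length $D$, and fewer than $D$ final indices. This yields
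\begin{equation*}
\gamma(D')\le\gamma(D)-c_2\frac{\log N}D+\frac{2(n+D)}{D'}.
\end{equation*}
We apply this to the triples of Proposition \ref{p41} with $D'=D_{j+1}$, and sum over all large $j$. By \eqref{41} we get $\gamma(D_j)\to-\infty$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{p41}}\label{s5}

We first describe the words to be used. If $x\in V$, $x_1\in qx-\nu+\ZZ$ and $\abs{x_1}<1+1/q$, then
\begin{equation*}
\abs{qx-x_1}<q-\beta+1+1/q=k-\nu+1,
\end{equation*}
so the letter leading from $x$ to $x_1$ is free. If moreover $x_1\in V$, we call the step $x\to x_1$ a \emph{short move}.

Given $x\in V$, choose $y\in qx-\nu+\ZZ$ with $\abs y\le1/2$. We assume that $y\ge0$; for $y<0$ all definitions are obtained by reflection. Write
\begin{equation*}
v:=qy=a+\delta,\qquad a\in\nu+\ZZ,\quad a\ge0,\quad\abs\delta\le1/2.
\end{equation*}
The short move $x\to y$ is always available. We also have the following options.
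\begin{itemize}
\item[(M1)] If $v\ge\beta$, then $x\to y-1$ is a short move.
\item[(M2)] If $\abs\delta\ge2/q$, then $y\to\delta$ and $y\to\delta-\sgn\delta$ are short moves.
\item[(M3)] Let $v<\beta$ and $\abs\delta<395/q$. Since $\nu+1-\beta\ge399/q$, either $a=\nu$, or we are in setting (B) and $a=0$. We allow the \emph{long move}
\begin{equation*}
x\to y+\sigma\to\delta+\sigma\kappa
\end{equation*}
with $\sigma=-1$, and also with $\sigma=1$ if $a=0$.
\end{itemize}

A long move ends in $V$, because $\abs{\delta+\sigma\kappa}<1-5/q$. Its first letter is free, because $\abs{y+\sigma}<1+1/q$. Its second letter is $a+\sigma k$, which is free if $a=\nu$. If $a=0$, this letter is $\pm k$ and $\abs{\delta+\sigma\kappa}<1/2-5/q$. The first letter of any subsequent move then has modulus at most $q/2-5+3/2<k/2-1$.

A \emph{path} is a succession of moves which either is infinite or ends with a short move. Its length is the number of steps. We have shown that finite paths have admissible words and end in $V$. All remainders on a path have modulus at most $3/2$.

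The following lemma is the central step.

\begin{lemma}\label{l51}
Let $z\in\CC$ and $1/4\le\abs z\le1$. There is a function $g:\CC\to\RR$ with $g(\lambda w)=\lambda g(w)$ for $\lambda\ge0$, which is Riemann integrable on the unit circle and has the following properties.
\begin{itemize}
\item[(i)] For all $x\in V$ and $w\in\CC$ there is a succession of moves from $x$, with $r\in\set{1,2}$ steps in all, such that
\begin{equation}\label{51}
\sum_{t=1}^rx_t\,\Re(wz^{t-1})\ge\sum_{t=1}^rg(wz^{t-1}).
\end{equation}
\item[(ii)] The mean value $\bar g$ of $g$ on the unit circle is positive.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\zeta=1+\kappa z$ and
\begin{equation*}
u=\Re w,\qquad u'=\Re(wz),\qquad \tilde u=\Re(w\zeta)=u+\kappa u'.
\end{equation*}
Consider the sets $E_1=\set{w: q\abs{\tilde u}\le8\abs w}$ and $E_2=\set{w:130\abs{u'}\le\abs u}$, and define
\begin{equation*}
qg(w):=
\begin{cases}
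-2\abs u&\text{if }w\in E_1\cup E_2,\\
\nu u\sgn\tilde u-2\abs u/q&\text{otherwise.}
\end{cases}
\end{equation*}
Observe that $qg(w)\le\nu\abs u\le\abs u$ and $qg(wz)\le\abs{u'}$.
\medskip

(i) Since $g(-w)=g(w)$, we may assume that $y\ge0$. By the \emph{gain} we mean $q$ times the left side of \eqref{51}.

If $v\ge\beta$, then one of the moves to $y$ and to $y-1$ gains at least $\beta\abs u\ge qg(w)$. If $v<\beta$ and $w\in E_1\cup E_2$, then the move to $y$ gains $vu\ge-2\abs u=qg(w)$.

Now let $v<\beta$ and $w\notin E_1\cup E_2$. If $\abs\delta\ge2/q$, then the move to $y$, followed by the better of the two moves (M2), gains at least
\begin{equation*}
\Sigma_1:=vu+q\abs\delta\abs{u'}.
\end{equation*}
There are three cases.
\smallskip

\emph{Case 1: $\abs\delta\ge395/q$.} As $w\notin E_2$, we have
\begin{equation*}
\Sigma_1\ge-2\abs u+395\abs{u'}\ge\abs u+\abs{u'}.
\end{equation*}

\emph{Case 2: $\abs\delta<395/q$, and the long move with $\sigma=\sgn\tilde u$ is allowed.} This move gains
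\begin{equation*}
\Sigma_2:=vu+q\delta u'+q\abs{\tilde u},
\end{equation*}
where $q\abs{\tilde u}>8\abs w$. If $\abs\delta<2/q$, then $\Sigma_2\ge4\abs w$. Otherwise
\begin{equation*}
\max(\Sigma_1,\Sigma_2)\ge\frac{\Sigma_1+\Sigma_2}2\ge vu+4\abs w\ge2\abs w.
\end{equation*}
Both bounds are at least $\abs u+\abs{u'}$.
\smallskip

\emph{Case 3: $\abs\delta<395/q$, $a=\nu$ and $\tilde u>0$.} Here $qg(w)=\nu u-2\abs u/q$. If $\abs\delta<2/q$, then the move to $y$ gains $(\nu+\delta)u\ge qg(w)$. Otherwise, since $q>260$ and $w\notin E_2$,
\begin{equation*}
\Sigma_1-\abs{u'}\ge\nu u+\abs\delta\Bigl(\frac q2\abs{u'}-\abs u\Bigr)\ge\nu u\ge qg(w).
\end{equation*}

(ii) On the unit circle we have
\begin{equation*}
qg(w)\ge\nu u\sgn\tilde u-\frac2q-3\abs u\,\mathbf 1_{E_1\cup E_2}(w).
\end{equation*}
Put $\mu=\Re\zeta/\abs\zeta$. The mean value of $u\sgn\tilde u$ is $2\mu/\pi$. From $\Re\zeta\ge1-\kappa\ge400/q$ and $\abs{\zeta-1}\le1$ we get
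\begin{equation*}
\mu>0,\qquad\frac1q\le\frac{\mu\abs\zeta}{400}\le\frac\mu{200},\qquad\abs\zeta\le2\mu.
\end{equation*}

For $\xi\ne0$, the points of the circle with $\abs{\Re(w\xi)}\le s$ form a set of normalized measure at most $s/\abs\xi$. Hence $E_1$ has measure at most $8/(q\abs\zeta)\le\mu/50$, and $E_2$ has measure at most $4/130$. On $E_2$ we also have
\begin{equation*}
\abs u\le\abs{\tilde u}+\abs{u'}\le2\mu+\abs u/130,
\end{equation*}
so that $\abs u\le260\mu/129$. Altogether,
\begin{equation*}
q\bar g\ge\mu\Bigl(\frac1\pi-\frac1{100}-\frac3{50}-\frac{24}{129}\Bigr)>0.\qedhere
\end{equation*}
\end{proof}

We need some further preparations. Consider two paths of length $n$ from the same point, with letters $a_t,a_t'$, and let $d_t=x_t-x_t'$ be the differences of their remainders. Then $\abs{d_t}\le3$ and $a_t-a_t'=qd_{t-1}-d_t$. Their \emph{difference polynomial} is therefore
\begin{equation}\label{52}
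s(X):=\sum_{t=1}^n(a_t-a_t')X^{n-t}=(q-X)\sum_{t=1}^{n-1}d_tX^{n-1-t}-d_n.
\end{equation}
Its coefficients are integers of modulus at most $2k$, and $\abs{s(q)}$ is the distance between the endpoints. If $p\ne q$ is an algebraic conjugate of $q$ and $z=1/p$, then \eqref{52} shows that
\begin{equation}\label{53}
\text{paths with different sums }S:=\sum_t x_tz^{t-1}\text{ have different endpoints.}
\end{equation}

By (M1)--(M3), from each $x\in V$ there start two paths of length $3$ whose words first differ in the first or second position, and there by exactly $1$. We fix such a pair for each $x$. Iterating, we obtain a set $\mathcal T_n(x)$ of $2^n$ paths of length $3n$. Let $\mathcal S_n$ be the set of difference polynomials of two distinct paths of $\mathcal T_n(x)$, for all $x\in V$. Their leading coefficients are $\pm1$.

Finally, we recall two classical inequalities for the Mahler measure $M$. By Landau's inequality, $M(s)$ is at most the Euclidean norm $\lVert s\rVert$ of the coefficient vector of $s$. For Liouville's inequality, let $\alpha$ be algebraic of degree $d$. Let $s\in\ZZ[X]$ have degree at most $n$, and let the moduli of its coefficients have sum at most $\Lambda$. Then
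\begin{equation}\label{54}
s(\alpha)=0\qquad\text{or}\qquad\abs{s(\alpha)}\ge\Lambda^{-d}\Bigl(\frac{\max(1,\abs\alpha)}{M(\alpha)}\Bigr)^n.
\end{equation}

\begin{lemma}\label{l52}
Let $\mathcal C\subset\mathcal T_n(x)$ have at least $2^{n/2}$ elements. If the difference polynomials of all pairs from $\mathcal C$ vanish at an algebraic integer $\alpha$, then $M(\alpha)\le12k$.
\end{lemma}

\begin{proof}
Choose a path uniformly at random from $\mathcal C$, and put
\begin{equation*}
F(X)=\sum_{t=1}^{3n}a_tX^{3n-t},\qquad F_t=\EE(F\mid a_1,\ldots,a_t)-\EE(F\mid a_1,\ldots,a_{t-1}).
\end{equation*}
The values of $F$ at the conjugates of $\alpha$ are not random, so $F_t$ vanishes at all of them. Moreover, $F_t=\xi_tX^{3n-t}+{}$lower terms, where $\xi_t=a_t-\EE(a_t\mid a_1,\ldots,a_{t-1})$. Landau's inequality gives $\lVert F_t\rVert\ge\abs{\xi_t}M(\alpha)$. Since martingale differences are orthogonal,
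\begin{equation*}
M(\alpha)^2\sum_t\EE\,\xi_t^2\le\sum_t\EE\lVert F_t\rVert^2\le\EE\lVert F\rVert^2\le3nk^2.
\end{equation*}

Given the previous letters, $a_t$ takes at most two values, and they differ by $1$. If their probabilities are $\theta$ and $1-\theta$, then the conditional variance is $\theta(1-\theta)$, and the conditional entropy in bits is at most $2\sqrt{\theta(1-\theta)}$. The chain rule for entropy and the Cauchy--Schwarz inequality give
\begin{equation*}
\frac n2\le\log_2\abs{\mathcal C}\le2\Bigl(3n\sum_t\EE\,\xi_t^2\Bigr)^{1/2}.
\end{equation*}
Thus $\sum_t\EE\,\xi_t^2\ge n/48$, and $M(\alpha)^2\le144k^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p41}]
With one exception in Step 4, we shall prove that
\begin{equation}\label{55}
\text{there are attained triples with $N$ arbitrarily large and $D=O(\log N)$.}
\end{equation}
A sufficiently sparse sequence of such triples satisfies \eqref{41}.
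\medskip

\emph{Step 1: $q$ is algebraic but not an algebraic integer.} No element of $\mathcal S_n$ vanishes at $q$. By \eqref{54}, a triple $(3n,D,2^n)$ with $D=O(n)$ is attained for each $n$.
\medskip

\emph{Step 2: $q$ has a conjugate $p\ne q$ with $\abs p>1$.} Put $z=1/p$. By \eqref{53} and \eqref{54} it suffices to find $h$ such that, for every $n$, from each $x\in V$ there start $2^n$ paths of length $hn$ with different sums $S$.

If $\abs z<1/4$, then $\mathcal T_n(x)$ has this property. Indeed, the first nonzero $d_t$ is $\pm1$, and $3\abs z/(1-\abs z)<1$.

Let $1/4\le\abs z<1$. For each $w$ on the unit circle, repeated use of Lemma \ref{l51} gives an infinite path from $x$ whose sum $S(w)$ satisfies
\begin{equation*}
\Re(wS(w))\ge\sum_{t=0}^\infty g(wz^t).
\end{equation*}
The right side has mean value $\bar g/(1-\abs z)>\bar g$, while $\Re(wS(1))$ has mean value $0$. Hence $\abs{S(w)-S(1)}\ge\bar g$ for some $w$.

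Choose $h\ge3$, independently of $x$, with $6\abs z^{h-2}/(1-\abs z)<\bar g$. Stop each of these two paths at the end of a move after $h-2$ or $h-1$ steps, and complete it by short moves to length $h$. However the two resulting paths are continued, their sums remain within distance less than $\bar g/2$ of $S(w)$ and $S(1)$ respectively, and so are different. Iterating this construction $n$ times gives the required paths.
\medskip

\emph{Step 3: $q$ is an algebraic integer whose other conjugates have modulus at most $1$.} Now $M(q)=q$. Since $q$ is not a Pisot number, it has a conjugate $p$ of modulus $1$, and $z=1/p$ is not a root of unity. By Weyl's theorem, $r^{-1}\sum_{t<r}g(wz^t)\to\bar g$ uniformly for $\abs w=1$. Choose $h$ such that $\sum_{t<r}g(wz^t)\ge4$ whenever $r\ge h-2$ and $\abs w=1$.

We apply Lemma \ref{l51} repeatedly until $h-2$ or $h-1$ steps have been made, and complete the path by short moves. For all $x\in V$ and $\abs w=1$ this gives a path of length $h$ with
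\begin{equation*}
2\le\Re(wS)\le2h.
\end{equation*}
Concatenate $n$ such paths, using $w=\pm z^{ih}$ for the one that starts at time $ih$. Each of them raises or lowers the real part of the total sum, as we prefer, by an amount in $[2,2h]$. By always moving towards a given target in $[0,n]$, we finish within $2h$ of it.

We thus obtain at least $n/(5h)$ different sums, and by \eqref{53} as many endpoints. By \eqref{54} their mutual distances are at least $(2khn)^{-d}$, where $d$ is the degree of $q$. This proves \eqref{55}.
\medskip

\emph{Step 4: $q$ is transcendental.} Suppose first that for all large $n$ and all $x\in V$, the endpoints of $\mathcal T_n(x)$ include $2^{n/2}$ points at mutual distances at least $n^{-13n}$. Then the triples
\begin{equation*}
\bigl(3n,\ \lceil13n\log n\rceil,\ 2^{n/2}\bigr),\qquad n=(j!)^2,
\end{equation*}
are attained for large $j$. They satisfy \eqref{41}, because $\sum1/(j\log j)=\infty$ and $\sum j^{-2}<\infty$.

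Otherwise there are arbitrarily large $n$ for which some $\mathcal T_n(x)$ contains a set $\mathcal C$ of at least $2^{n/2}$ paths whose endpoints are within $2n^{-13n}$ of each other. We deduce \eqref{55} from this.

For $s\in\mathcal S_r$, \eqref{52} gives $\abs{s'(q)}\ge1-3/(q-1)\ge1/2$. The first two derivatives of $s$ on $[q-1,q+1]$ grow at most exponentially in $r$. So there is a constant $B\ge1$, depending only on $q$, such that
\begin{equation}\label{56}
1/4\le\abs{s'(t)}\le e^{Br}\qquad\text{for }r\ge1,\ s\in\mathcal S_r,\ \abs{t-q}\le e^{-Br}.
\end{equation}

Take a large $n$ as above. By \eqref{56}, the difference polynomial of two distinct paths of $\mathcal C$ has a real root $\alpha$ with $0<\abs{q-\alpha}\le8n^{-13n}$. This $\alpha$ is an algebraic integer of degree less than $3n$, and $M(\alpha)\le6kn$. Every difference polynomial $s$ of a pair from $\mathcal C$ satisfies
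\begin{equation*}
\abs{s(\alpha)}\le10e^{Bn}n^{-13n}<(6kn)^{-6n},
\end{equation*}
and hence vanishes at $\alpha$ by \eqref{54}. Lemma \ref{l52} now gives $M(\alpha)\le12k$.

Write $\abs{q-\alpha}=e^{-\Theta}$, and put
\begin{equation*}
r=\Bigl\lfloor\frac{\Theta}{4B+12\log(12k)}\Bigr\rfloor.
\end{equation*}
Since $\Theta\ge13n\log n-\log8$, we have $12n\log(6k\Theta)\le\Theta$ for large $n$.

Let $s\in\mathcal S_r$. If $s(\alpha)=0$, then $\abs{s(q)}\ge e^{-\Theta}/4$ by \eqref{56}. If $s(\alpha)\ne0$, then \eqref{54} and \eqref{56} give
\begin{equation*}
\abs{s(\alpha)}\ge(6kr)^{-3n}(12k)^{-3r}\ge e^{-\Theta/2},\qquad
\abs{s(q)-s(\alpha)}\le e^{Br-\Theta}\le e^{-3\Theta/4},
\end{equation*}
so $\abs{s(q)}\ge e^{-\Theta}/4$ again. Hence the triple $(3r,\lceil\Theta\rceil+1,2^r)$ is attained. As $n\to\infty$ we have $r\to\infty$ and $\Theta=O(r)$, which proves \eqref{55}.
\end{proof}

\section{Open problems}\label{s6}

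\begin{enumerate}
\item Does $(U_m)$ hold for all non-Pisot numbers $q<G(m)$? For $m=1$ this is Sidorov's question. In general it remains to treat odd $m$ and $G(m)-800/m<q<G(m)$.

\item Does Theorem \ref{t13} hold in the whole range of Theorem \ref{t12}? Lemma \ref{l21} cannot be used for $\kappa>1/2$, since \eqref{21} then keeps the values of all nonzero words away from zero.

\item More generally, does $(U_m)$ imply $L^m(q)=0$? Positive answers to this and to the first question would prove Komornik's conjecture, and its analogue for every $m$.
\end{enumerate}

\end{document}
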